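\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[margin=0.9in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks]{hyperref}

\newcommand{\bfN}{\mathbf{N}}
\newcommand{\bfM}{\mathbf{M}}
\newcommand{\bfB}{\mathbf{B}}
\newcommand{\bfb}{\mathbf{b}}
\newcommand{\bfg}{\mathbf{g}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\hw}{\mathsf{u}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\asl}{\widehat{\mathfrak{sl}}}
\newcommand{\gl}{\mathfrak{gl}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\rk}{rk}

\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\newtheorem{theorem}{Theorem}[section]
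\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title{Positivity of Pre-Canonical Expansions for Arbitrary Root Ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A root ideal $\Psi$ of type $A$ and a dominant weight $\lambda$ define an element $\bfM^\Psi_\lambda$ of the spherical Hecke algebra. The ideal of roots of height at least $h$ gives the $h$-th pre-canonical basis. Plaza and Sagurie proved that these elements expand positively in the pre-canonical bases when $\Psi$ runs through one particular chain of ideals. We settle the question for all root ideals: $\bfM^\Psi_\lambda$ expands positively in the $h$-th pre-canonical basis for every $\lambda$ if and only if every root in $\Psi$ has height at least $h$. For $h\geq2$ the coefficients count fixed points of explicit partial maps of the symmetric group, graded by affine Demazure crystals of level $h-1$. This formula is a special case of a positivity theorem for traces of products of Demazure operators and dominant monomials.
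\end{abstract}

\maketitle

\section{Introduction}

The Kostka--Foulkes polynomials are the entries of the transition matrix from the canonical basis to the standard basis of the spherical Hecke algebra of type $A$ \cite{Lus}. Their positivity is explained combinatorially by the charge statistic \cite{LS}. It is refined by the atomic decomposition \cite{Las,Shi01,LL}, which writes the transition matrix as a product of two nonnegative matrices.

Libedinsky, Patimo and Plaza \cite{LPP} proposed a longer factorization, with one factor for each height of a root. Plaza and Sagurie \cite{PS} proved that all of its factors are nonnegative. In this paper we show that their theorem is one case of a positivity statement that holds for every root ideal.

\subsection{Pre-canonical bases}

Fix $n\geq2$ and let $\Phi^+=\{(i,j)\mid 1\leq i<j\leq n\}$ be the positive roots of type $A_{n-1}$, where $(i,j)$ stands for $\epsilon_i-\epsilon_j$. Let $\Phi^{\geq h}$ be the set of roots with $j-i\geq h$. Let $X^+\subset\ZZ^n$ be the set of weakly decreasing vectors, and put $\omega_p=\epsilon_1+\dots+\epsilon_p$ for $0\leq p\leq n$.

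The Satake isomorphism identifies the spherical Hecke algebra with the ring of symmetric Laurent polynomials in $x_1,\dots,x_n$. The canonical basis becomes the Schur basis $s_\lambda$, and the standard basis becomes the Hall--Littlewood basis $P_\lambda$. We use weights of $GL_n$; the setting of \cite{LPP,PS} is recovered by putting $x_1\cdots x_n=1$.

Extend $s_\gamma$ to all $\gamma\in\ZZ^n$ by the Weyl character formula. For $\Psi\subseteq\Phi^+$ and $\lambda\in X^+$ put
\[
 \bfM^\Psi_\lambda=\sum_{I\subseteq\Psi}(-q)^{|I|}\,s_{\lambda-\sum_{\alpha\in I}\alpha}.
\]
For $2\leq h\leq n$, the \emph{$h$-th pre-canonical basis} consists of the elements $\bfN^h_\lambda=\bfM_\lambda^{\Phi^{\geq h}}$. The first one is $\bfN^1_\lambda=P_\lambda$. Thus $\bfN^n_\lambda=s_\lambda$, while $\bfN^2$ is the atomic basis \cite[Theorem 1.2]{LPP}:
\begin{equation}\label{eq:atomic}
 \bfN^2_\lambda=\sum_{\mu\in X^+,\ \mu\leq\lambda}q^{\operatorname{ht}(\lambda-\mu)}P_\mu .
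\end{equation}
We call an element \emph{$\bfN^h$-positive} if it lies in $\sum_\mu\NN[q]\,\bfN^h_\mu$.

The main theorem of Plaza and Sagurie \cite[Theorem E]{PS} says that $\bfM_\lambda^\Psi$ is $\bfN^h$-positive when $h\geq2$ and
\begin{equation}\label{eq:chain}
 \Psi=\Phi^{\geq h+1}\cup\{(i,i+h)\mid i>k\}
\end{equation}
for some $1\leq k\leq n-h$. The case $\Psi=\Phi^{\geq h+1}$ is the conjecture of \cite{LPP}.

\subsection{Root ideals}

A subset $\Psi\subseteq\Phi^+$ is a \emph{root ideal} if $(i,j)\in\Psi$ implies $(a,b)\in\Psi$ whenever $a\leq i<j\leq b$. There are $\frac1{n+1}\binom{2n}{n}$ root ideals, and the sets \eqref{eq:chain} form a chain of $\binom{n-1}{2}$ of them. Our main result treats them all.

\begin{introtheorem}\label{thm:A}
Let $\Psi$ be a root ideal and let $1\leq h\leq n$. Then $\bfM^\Psi_\lambda$ is $\bfN^h$-positive for every $\lambda\in X^+$ if and only if $\Psi\subseteq\Phi^{\geq h}$.
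\end{introtheorem}

In particular, every $\bfM_\lambda^\Psi$ is Hall--Littlewood positive, and it has a positive atomic decomposition if $\Psi$ contains no simple root.

For $h\geq2$ we obtain a formula without cancellation. After multiplying by a power of $x_1\cdots x_n$, we may write $\lambda=\omega_{p_1}+\dots+\omega_{p_N}$ with $N\geq2$. A tuple $(S_1,\dots,S_N)$ of subsets of $[n]=\{1,\dots,n\}$ with $|S_j|=p_j$ determines a vertex $c$ of a highest weight $\asl_N$-crystal of level $h-1$. Let $\cC_p$ be the finite set of vertices that arise. The smallest Demazure crystal containing $c$ gives a partition $\mu(c)$ and an integer $d(c)\geq0$; see Section~\ref{sec:matrices}. None of these data depends on $\Psi$.

\begin{introtheorem}\label{thm:B}
Let $h\geq2$ and let $\Psi\subseteq\Phi^{\geq h}$ be a root ideal. Then
\[
 \bfM^\Psi_\lambda=\sum_{c\in\cC_p}m_\Psi(c)\,q^{d(c)}\,\bfN^h_{\mu(c)} .
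\]
Here $m_\Psi(c)$ is the number of fixed points of the partial map $\pi_\Psi\,\xi_{S_1}\cdots\xi_{S_N}$ of the symmetric group, for any tuple $(S_1,\dots,S_N)$ that represents $c$.
\end{introtheorem}

The map $\pi_\Psi$ is a sorting operator and the $\xi_S$ are parking operators. They are described in Lemmas~\ref{lem:ideal} and~\ref{lem:xi}.

To prove Theorem~\ref{thm:B} we enlarge the family $\bfM^\Psi_\lambda$. Let $\pi_i$ be the Demazure operators, let $\tau=\pi_{n-1}\cdots\pi_1$, and let $\Omega=\prod_{i<j}(1-qy_j/x_i)$. For an operator $A$ in the algebra generated by the $\pi_i$ and the $x_j^{\pm1}$, define the symmetric Laurent polynomial
\begin{equation}\label{eq:Tr}
 \Tr(A)=\pi_{w_0}\bigl((A\,\Omega)|_{y=x}\bigr),
\end{equation}
where $A$ acts on the variables $x$.

\begin{introtheorem}\label{thm:C}
Let $2\leq h\leq n$. Let $A$ be a product, in any order, of Demazure operators $\pi_i$ and dominant monomials $x^\lambda$. Then $\Tr(\tau^{h-1}A)$ is $\bfN^h$-positive.
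\end{introtheorem}

The proof has three steps. First, the nonsymmetric Cauchy identity expresses $\Tr(A)$ through the trace of $A$ on key polynomials. This trace is a sum of fixed point numbers, indexed by objects that we call loops. Second, the loops carry affine crystal operators, and the fixed point number of a loop depends only on an associated crystal vertex of level $h-1$. We call this the Invariance Theorem. Third, the generating function of the loops over a vertex depends, up to a power of $q$, only on the smallest Demazure crystal containing that vertex. No result of \cite{PS} is used, so this is also a new proof of the conjecture of \cite{LPP}.

\subsection{An illustrative example}\label{sec:example}

Let $n=5$, $h=2$, $\Psi=\{1,2\}\times\{4,5\}$ and $\lambda=(2,1,1,1,0)=\omega_4+\omega_1$. This ideal is not of the form \eqref{eq:chain}. The set $\cC_{(4,1)}$ has five elements, represented by the pairs $([5]\setminus\{j\},\{j\})$:
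\[
\begin{array}{c|ccccc}
 j&1&2&3&4&5\\ \hline
 \mu(c)&\omega_5&\lambda&\omega_5&\omega_5&\omega_5\\
 d(c)&0&0&3&2&1\\
 m_\Psi(c)&0&1&2&1&0
\end{array}
\]
Write a permutation $u$ as the list $u^{-1}(1)\cdots u^{-1}(5)$. The map $\pi_\Psi$ sorts the first three entries into decreasing order, and then the last three. For $j=3$ we apply $\xi_{\{3\}}$, $\xi_{\{1,2,4,5\}}$ and $\pi_\Psi$ in turn, and the two fixed points are
\[
 54321\mapsto35421\mapsto25413\mapsto54321,\qquad
 52431\mapsto32541\mapsto21543\mapsto52431 .
\]
Theorem~\ref{thm:B} gives $\bfM^\Psi_\lambda=\bfN^2_\lambda+(q^2+2q^3)\bfN^2_{\omega_5}$. This agrees with the direct expansions
\[
 \bfM^\Psi_\lambda=s_\lambda-(q-q^3)s_{\omega_5},\qquad \bfN^2_\lambda=s_\lambda-(q+q^2+q^3)s_{\omega_5}.
\]

Three natural extensions of Theorem~\ref{thm:A} are false.
\begin{itemize}
\item The ideal $\Phi^{\geq h}$ cannot be replaced by an arbitrary root ideal. In the example, $\bfM^\emptyset_\lambda=\bfM^\Psi_\lambda+(q-q^3)\bfM^\Psi_{\omega_5}$.
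\item The ideal $\Psi$ cannot be replaced by an arbitrary subset of $\Phi^{\geq h}$. For $n=5$ we have $\bfM^{\{(1,3)\}}_{(4,1)}=s_{(4,1)}-qs_{(3,1,1)}$. At $q=1$ the coefficient of $x_1\cdots x_5$ is $4-6<0$, so this element is not even Hall--Littlewood positive.
\item Type $A$ cannot be replaced by an arbitrary type, since the atomic decomposition can fail to be positive in type $D_4$ \cite[Example 2.6]{LL}.
\end{itemize}

\subsection{Symmetric functions and crystals}

Catalan symmetric functions are also indexed by a root ideal and a weight. Blasiak, Morse and Pun \cite{BMP} proved their Schur positivity using Demazure crystals of $\asl_n$. Our affine crystals are of the transposed kind, since $N$ counts columns. Arias, Plaza and Sagurie \cite{APS} recently identified the dual of the atomic basis with a family of Catalan functions, and conjectured such a description for every $h$. Their results concern the expansion of Schur functions, which is the case $\Psi=\emptyset$ above.

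Several ideas in our proof come from earlier work. The operators $\xi_S$ are the terms of the minuscule case of the Chevalley formula of Pittie and Ram \cite{PR}. Our loops are modeled on the pairs of skew tableaux studied by Imamura, Mucciconi and Sasamoto \cite{IMS}, who also obtain an affine crystal operator by conjugating with a rotation. The change of level rests on the decomposition theorem of \cite{LLM,Jos}, used as in Naoi's work \cite{Nao}. Filtrations that change the level are studied for modules by Kato \cite{Kat}.

\subsection{Organization of the paper}

Section~\ref{sec:prelim} fixes notation and expresses $\bfM^\Psi_\lambda$ as a trace. Section~\ref{sec:local} proves the identities among the operators $\xi_S$ that we need. The Invariance Theorem is proved in Section~\ref{sec:invariance}. Theorems~\ref{thm:A}, \ref{thm:B} and~\ref{thm:C} are proved in Section~\ref{sec:positivity}.

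\section{Preliminaries}\label{sec:prelim}

Intervals such as $[a,b]$ and $(a,b]$ consist of integers. For $S\subseteq[n]$, let $\one_S\in\ZZ^n$ be its indicator vector and put $\sigma_S(m)=|S\cap[1,m]|$. We write $|\gamma|$ for the sum of the entries of $\gamma\in\ZZ^n$.

\subsection{Demazure operators}

Let $W=\mathfrak S_n$, with simple reflections $s_i$, Bruhat order $\leq$ and longest element $w_0$. On $R=\ZZ[x_1^{\pm1},\dots,x_n^{\pm1}]$ define
\[
 \pi_if=\frac{x_if-x_{i+1}\,s_if}{x_i-x_{i+1}},\qquad \bar\pi_i=\pi_i-1 .
\]
Products along reduced words give operators $\pi_w$ and $\bar\pi_w$. Each family is a basis of the $0$-Hecke ring $H$, and $\pi_w=\sum_{v\leq w}\bar\pi_v$. We have $\pi_u\pi_v=\pi_{u*v}$, where the Demazure product $u*v$ is order preserving in each argument. The operators $\pi_wx^\gamma$ are linearly independent, $\pi_i$ commutes with $s_i$-invariant polynomials, and $\pi_{w_0}(x^\gamma)=s_\gamma$. Let $W_p=\mathfrak S_p\times\mathfrak S_{n-p}$, and let $H_p$ be the span of the $\pi_w$ with $w\in W_p$.

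The \emph{list} of $u\in W$ is $u^{-1}(1),\dots,u^{-1}(n)$. Its \emph{rank function} is
\[
 r_u(i,m)=\#\{j\leq m\mid u(j)\leq i\}\qquad(0\leq i,m\leq n).
\]
Thus $u\leq v$ if and only if $r_u\geq r_v$, and $r_{w_0}(i,m)=\max(0,i+m-n)$. Left multiplication by $\pi_i$ puts the entries in positions $i$ and $i+1$ of the list in decreasing order. So if $\pi_i\pi_u=\pi_v$, then only row $i$ of the rank function changes, and
\begin{equation}\label{eq:rank-pi}
 r_v(i,m)=\max\bigl(r_u(i-1,m),\ r_u(i+1,m)-1\bigr).
\end{equation}
It follows that if $\tau\pi_u=\pi_v$, then
\begin{equation}\label{eq:rank-tau}
 r_v(i,m)=\max\bigl(0,\ r_u(i+1,m)-1\bigr)\qquad(i<n).
\end{equation}

For $0\leq\ell<n$ we have $\tau^\ell=\pi_{\theta_\ell}$, where $\theta_\ell$ has the list $\ell+1,\dots,n,\ell,\dots,1$. Let $I_\ell$ be the span of the $\pi_w$ with $w\geq\theta_\ell$. This is a two-sided ideal of $H$, and $I_0=H$. The condition $w\geq\theta_\ell$ means that $w(j)=n+1-j$ for $j\leq\ell$. Equivalently, $w=v\theta_\ell$ with $v\in\mathfrak S_{n-\ell}$, and then $\pi_w=\pi_v\tau^\ell$. Finally,
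\begin{equation}\label{eq:slide}
 \pi_i\tau^\ell=\tau^\ell\pi_{i+\ell}\qquad(1\leq i<n-\ell).
\end{equation}

\begin{lemma}\label{lem:ideal}
Let $\Psi$ be a root ideal. Let $k_j$ be the least $i\in[1,j]$ with $(i,j)\notin\Psi$, and put
\[
 \pi_\Psi=z_n\cdots z_3z_2,\qquad z_j=\pi_{k_j}\pi_{k_j+1}\cdots\pi_{j-1}.
\]
Then $\pi_\Psi\Omega=\prod_{(i,j)\in\Psi}(1-qy_j/x_i)$. Moreover $\pi_{\Phi^{\geq\ell+1}}=\tau^\ell$, and $\pi_\Psi\in I_\ell$ whenever $\Psi\subseteq\Phi^{\geq\ell+1}$.
\end{lemma}

\begin{proof}
We claim that the factor $\pi_i$ of $z_j$ deletes $1-qy_j/x_i$ from the product. By induction, when this factor is applied the product runs over the pairs $(a,b)\in\Psi$ with $b<j$, the pairs $(a,j)$ with $a\leq i$, and all $(a,b)\in\Phi^+$ with $b>j$. Since $(i,j)\notin\Psi$, no pair $(i,b)$ or $(i+1,b)$ with $b<j$ lies in $\Psi$. Hence the product of the factors other than $1-qy_j/x_i$ is $s_i$-invariant. The claim follows from $\pi_i(x_i^{-1})=0$.

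If $\Psi=\Phi^{\geq\ell+1}$, then $z_j$ moves the entry $j$ of the list to position $\max(1,j-\ell)$, and we end with the list of $\theta_\ell$. Shrinking $\Psi$ only inserts letters into the word for $\pi_\Psi$, which proves the last assertion.
\end{proof}

\subsection{A trace formula}

Write $\gamma\in\ZZ^n$ as $w\nu$ with $\nu\in X^+$ and $w$ shortest. The key polynomial and the Demazure atom of $\gamma$ are $\kappa_\gamma=\pi_w(x^\nu)$ and $\bar\kappa_\gamma=\bar\pi_w(x^\nu)$. The key polynomials form a basis of $R$. Hence $R=\bigoplus_{\nu\in X^+}K_\nu$, where $K_\nu=H\cdot x^\nu$ has basis $\{\kappa_\gamma\mid\gamma\in W\nu\}$. For an operator $A$ on $R$, we write $\tr(A\mid K_\nu)$ for the trace of its diagonal block on $K_\nu$.

Let $\langle f\rangle$ be the constant term of $f\prod_{i<j}(1-x_i/x_j)$. This is the coefficient of $1$ in the Schur expansion of $\pi_{w_0}f$. We use two identities of Fu and Lascoux \cite[Theorems 6 and 15]{FL}, rewritten by means of the substitution $x_i\mapsto x_{n+1-i}^{-1}$:
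\begin{equation}\label{eq:FL}
 \langle\kappa_\gamma\,\bar\kappa_{-\gamma'}\rangle=\delta_{\gamma,\gamma'},\qquad
 \sum_{\gamma\in\ZZ_{\leq0}^n}q^{-|\gamma|}\kappa_\gamma(x)\,\bar\kappa_{-\gamma}(y)=\prod_{j\leq i}\frac1{1-qy_j/x_i}.
\end{equation}

Put $E=\prod_{i,j=1}^n(1-qx_j/x_i)^{-1}$, an invertible power series in $q$. We have $\langle s_\eta s_\mu\rangle=\delta_{\mu,-w_0\eta}$ for $\eta,\mu\in X^+$. Therefore a symmetric $f\in R[q]$ is determined by the series $\langle s_\eta Ef\rangle$ with $\eta\in X^+$.

\begin{lemma}\label{lem:trace}
For $A$ as in \eqref{eq:Tr} and $\eta\in X^+$,
\[
 \langle s_\eta E\Tr(A)\rangle=\sum_{\nu\in X^+,\ \nu_1\leq0}q^{-|\nu|}\tr(s_\eta A\mid K_\nu).
\]
Consequently $\Tr(gA)=\Tr(Ag)$ for $g\in H$, and $\bfM^\Psi_\lambda=\Tr(\pi_\Psi x^\lambda)$ for every root ideal $\Psi$.
\end{lemma}

\begin{proof}
By the first identity in \eqref{eq:FL}, the right-hand side is the sum of $q^{-|\gamma|}\langle s_\eta\,(A\kappa_\gamma)\,\bar\kappa_{-\gamma}\rangle$ over $\gamma\in\ZZ^n_{\leq0}$. The kernel in the second identity is $\Omega\prod_{i,j}(1-qy_j/x_i)^{-1}$. The last product is symmetric in $x$, so it commutes with $A$. Setting $y=x$ gives the formula.

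Since $H$ preserves each $K_\nu$ and commutes with $s_\eta$, the formula implies $\Tr(gA)=\Tr(Ag)$. Finally, $\bfM_\lambda^\Psi=\Tr(x^\lambda\pi_\Psi)$ by Lemma~\ref{lem:ideal}.
\end{proof}

\subsection{Demazure crystals}

We use crystals of $\gl_n$ and of $\asl_N$, with Kashiwara's convention: $f_i$ acts on the left factor of $b\otimes b'$ if and only if $\varphi_i(b)>\varepsilon_i(b')$. Let $B(\Lambda)$ be the crystal with highest weight element $\hw_\Lambda$. For a subset $Y$ of a crystal, put $\cF_iY=\bigcup_{k\geq0}f_i^kY\setminus\{0\}$. The \emph{Demazure crystal} $B_w(\Lambda)$ is obtained from $\{\hw_\Lambda\}$ by applying the $\cF_i$ along a reduced word for $w$.

A subset of a direct sum of highest weight crystals is \emph{excellent} if its intersection with each component is empty or a Demazure crystal. We need the following two results.

\begin{enumerate}[label=(C\arabic*)]
\item\label{C1} (\cite{Kas,Lit}) The set $B_w(\Lambda)$ is the crystal of the Demazure module generated by the extremal vector of weight $w\Lambda$. It is stable under all $e_i$, and $\cF_iB_w(\Lambda)=B_{s_i*w}(\Lambda)$. For $\gl_n$ we have $\ch B_w(\nu)=\pi_w(x^\nu)$. Every vertex of $B(\Lambda)$ lies in a smallest Demazure crystal. For the extremal vertex of weight $w\Lambda$, this is $B_w(\Lambda)$.
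\item\label{C2} (\cite[Proposition 12]{LLM}, \cite[Theorem 2.11]{Jos}) The subset $\hw_\Lambda\otimes B_w(\Lambda')$ of $B(\Lambda)\otimes B(\Lambda')$ is excellent.
\end{enumerate}

A word $A$ in the letters $\pi_i$ and $x^{\omega_p}$ therefore acts on excellent subsets of $\gl_n$-crystals, by $\pi_i(Y)=\cF_iY$ and $x^{\omega_p}(Y)=\hw_{\omega_p}\otimes Y$. We have $\ch A(Y)=A(\ch Y)$.

\begin{lemma}\label{lem:right}
Let $Y$ be an excellent subset of a $\gl_n$-crystal, and let $C$ be a finite direct sum of highest weight $\gl_n$-crystals. Then $Y\otimes C$ is excellent and $A(Y\otimes C)=A(Y)\otimes C$. If $Y$ is a Demazure crystal in $B(\nu)$, then $Y\otimes C$ meets every component of $B(\nu)\otimes C$.
\end{lemma}

\begin{proof}
The set $\cF_i(Y)\otimes C$ is a union of $i$-strings. The left factor of the head of such a string is itself the head of an $i$-string, so it lies in $Y$. Hence $\cF_i(Y)\otimes C=\cF_i(Y\otimes C)$. This proves the formula and reduces excellence to the case $Y=\{\hw_\nu\}$, which is \ref{C2}. All highest weight elements of $B(\nu)\otimes C$ lie in $\hw_\nu\otimes C$, which gives the last assertion.
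\end{proof}

\section{Towards the Invariance Theorem}\label{sec:local}

In this section we introduce the operators $\xi_S$ and prove two kinds of results about them. Lemmas~\ref{lem:pair} and~\ref{lem:level} show how a product of two of them changes under a crystal operator. Lemma~\ref{lem:sync} treats long products to which no such move applies.

\subsection{The operators $\xi_S$}

Let $S\subseteq[n]$ and $p=|S|$. Let $d_S\in W$ map $S$ increasingly onto $[1,p]$ and its complement increasingly onto $(p,n]$. These permutations are the shortest representatives of $W_p\backslash W$, so $H=\bigoplus_{|T|=p}H_p\bar\pi_{d_T}$.

\begin{definition}
The linear map $\xi_S\colon H\to H$ is given by $\xi_S(g\bar\pi_{d_T})=\delta_{S,T}\,g\pi_{d_S}$ for $g\in H_p$ and $|T|=p$.
\end{definition}

In a composite with maps $\xi_S$, an element of $H$ stands for left multiplication by that element. By definition, $\xi_S$ commutes with $H_p$.

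\begin{lemma}\label{lem:xi}
Let $S\subseteq[n]$, $p=|S|$ and $g\in H$.
\begin{enumerate}[(a)]
\item As operators on $R$, we have $x^{\omega_p}g=\sum_{|T|=p}\xi_T(g)\,x^{\one_T}$.
\item If $\nu\in X^+$ and $\nu+\one_S\notin X^+$, then $\xi_S(g)(x^{\nu+\one_S})=0$.
\item We have $\xi_S(\pi_u)=0$ unless $r_u(p,m)\leq\sigma_S(m)$ for all $m$. In that case $\xi_S(\pi_u)=\pi_v$, where $v^{-1}[1,p]=S$ and
\begin{equation}\label{eq:rank-xi}
 r_v(i,m)-\sigma_S(m)=
 \begin{cases}
 \max_{m'\geq m}\bigl(r_u(i,m')-\sigma_S(m')\bigr),&\text{if } i\leq p;\\
 \max_{m'\leq m}\bigl(r_u(i,m')-\sigma_S(m')\bigr),&\text{if } i\geq p.
 \end{cases}
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
(a) If $\gamma_i=1$ and $\gamma_{i+1}=0$, then $x^\gamma\bar\pi_i=\pi_ix^{s_i\gamma}$. Applying this along a reduced word gives
\begin{equation}\label{eq:minuscule}
 x^{\omega_p}\bar\pi_{d_T}=\pi_{d_T}x^{\one_T}.
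\end{equation}
Since $x^{\omega_p}$ commutes with $H_p$, part (a) follows.

(b) There is a $j$ with $\nu_j=\nu_{j+1}$, $j\notin S$ and $j+1\in S$. Then $\pi_{d_S}=\pi_{d_S}\pi_j$ and $\pi_j(x^{\nu+\one_S})=0$.

(c) The elements $v\in W_pd_S$ are those with $r_v(p,\cdot)=\sigma_S$. So none of them is below $u$ unless the stated inequality holds. Assume that it holds, and let $\phi(i,m)$ be the value that \eqref{eq:rank-xi} prescribes for $r_v(i,m)$. For $v'\in W_pd_S$, the function $r_{v'}(i,\cdot)-\sigma_S$ is weakly decreasing if $i\leq p$ and weakly increasing if $i\geq p$. Hence $v'\leq u$ implies $r_{v'}\geq\phi$.

We construct $v$ with $r_v=\phi$ by parking. For $j=1,\dots,p$ in turn, let $v^{-1}(j)$ be the largest unused element of $S$ that is at most $u^{-1}(j)$. Among the first $i\leq p$ entries, let $\psi(m)$ count those that do not find a place larger than $m$. Then $\psi(n)=i$ and
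\[
 \psi(m)=\max\bigl(r_u(i,m),\ \psi(m+1)-|S\cap\{m+1\}|\bigr).
\]
Thus $\psi=\phi(i,\cdot)$, and $\psi(0)=0$ shows that every entry finds a place. Symmetrically, for $j=n,\dots,p+1$ let $v^{-1}(j)$ be the smallest unused element of $[n]\setminus S$ that is at least $u^{-1}(j)$. This gives $r_v(i,\cdot)=\phi(i,\cdot)$ for $i\geq p$.

So $v$ is the greatest element of $W_pd_S$ below $u$; its existence is a case of Deodhar's lemma. Write $v=v_0d_S$. From $\pi_u=\sum_{y\leq u}\bar\pi_y$ we obtain $\xi_S(\pi_u)=\sum_{y\leq v_0}\bar\pi_y\pi_{d_S}=\pi_v$.
\end{proof}

By (c), we may regard $\xi_S$ as an order preserving partial map of $W$ whose domain is an upper set. By (a) and (b), if $\nu$ and $\nu+\one_S$ are dominant, then
\begin{equation}\label{eq:block}
 g(x^\nu)\longmapsto\xi_S(g)(x^{\nu+\one_S})
\end{equation}
is the block $K_\nu\to K_{\nu+\one_S}$ of multiplication by $x^{\omega_p}$. There are no other nonzero blocks.

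\subsection{Identities involving two operators}

Let $(T,S)$ be a pair of subsets of $[n]$. Read $m=1,\dots,n$ from left to right. Write an opening bracket for $m\in T\setminus S$ and a closing bracket for $m\in S\setminus T$, and match brackets as usual. Let $\varepsilon(T,S)$ and $\varphi(T,S)$ be the numbers of unmatched closing and opening brackets. Thus
\[
 \varepsilon(T,S)=\max_{0\leq m\leq n}\bigl(\sigma_S(m)-\sigma_T(m)\bigr),\qquad \varphi(T,S)=\varepsilon(T,S)+|T|-|S|.
\]
The operator $e$ moves the rightmost unmatched element of $S\setminus T$ from $S$ to $T$. Its partial inverse $f$ moves the leftmost unmatched element of $T\setminus S$ from $T$ to $S$.

Put $a=|S|$ and $b=|T|$. The double cosets $W_byW_a$ are classified by the order preserving function
\[
 \rk(y)=a-r_y(b,a),\qquad \max(0,a-b)\leq\rk(y)\leq\min(a,n-b).
\]
The shortest element with $\rk=k$ is denoted by $y_k=y(a,b,k)$. It maps $(a-k,a]$ increasingly onto $(b,b+k]$, maps $(a,b+k]$ increasingly onto $(a-k,b]$, and fixes everything else.

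\begin{lemma}\label{lem:pair}
If $k\neq\varepsilon(T,S)$, then $\xi_T\,\bar\pi_y\,\xi_S=0$ for every $y$ with $\rk(y)=k$. If $k=\varepsilon(T,S)$ and $(T',S')=e^k(T,S)$, then
\[
 \xi_T\,\bar\pi_{y_k}\xi_S=\xi_T\,\pi_{y_k}\xi_S=\pi_{y_k}\,\xi_{T'}\xi_{S'} .
\]
\end{lemma}

\begin{proof}
We have $y_k=d_{T_0}$ for $T_0=[1,a-k]\cup(a,b+k]$. Hence \eqref{eq:minuscule} gives $x^{\omega_b}\bar\pi_{y_k}x^{\omega_a}=\pi_{y_k}x^{\omega_{b+k}}x^{\omega_{a-k}}$. Multiply on the right by an arbitrary element of $H$ and use Lemma~\ref{lem:xi}(a). For each $\gamma\in\ZZ^n$ we obtain
\begin{equation}\label{eq:separate}
 \sum_{\one_T+\one_S=\gamma}\xi_T\,\bar\pi_{y_k}\xi_S=\sum_{\one_{T'}+\one_{S'}=\gamma}\pi_{y_k}\,\xi_{T'}\xi_{S'} ,
\end{equation}
where the pairs have sizes $(b,a)$ on the left and $(b+k,a-k)$ on the right.

We separate the terms by their images. Let $H^T$ be the span of the $\pi_v$ with $v^{-1}[1,b]=T$, so that $H=\bigoplus_TH^T$. The term $(T,S)$ on the left has image in $H^T$.

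Suppose that $\xi_{T'}\xi_{S'}(\pi_u)=\pi_v$. Since $a-k\leq b+k$, Lemma~\ref{lem:xi}(c) forces $\sigma_{S'}\leq\sigma_{T'}$, that is, $\varepsilon(T',S')=0$. It also gives
\[
 r_v(a-k,m)-\sigma_{T'}(m)=\max_{m'\geq m}\bigl(\sigma_{S'}(m')-\sigma_{T'}(m')\bigr).
\]
The left-hand side drops exactly at the elements of $U=v^{-1}(a-k,b+k]$. The right-hand side drops exactly at the unmatched opening brackets of $(T',S')$. So $U$ is the set of these brackets.

Let $W'$ be the group of permutations of $(a-k,b+k]$. Write $v=v'd$ with $v'\in W'$ and $d$ increasing on $U$. Then $y_k*v=(y_k*v')d$. The element $y_k*v'$ of $W'$ has $\rk\geq k$, so it maps $(a-k,a]$ onto $(b,b+k]$. Therefore $(y_k*v)^{-1}[1,b]$ is $T'$ with the $k$ smallest elements of $U$ removed.

Thus a nonzero term $(T',S')$ on the right of \eqref{eq:separate} has image in $H^T$, where $(T,S)=f^k(T',S')$. The map $f^k$ is a bijection from the pairs on the right with $\varepsilon=0$ to the pairs on the left with $\varepsilon=k$. Comparing components in $\bigoplus_TH^T$ proves both assertions for $\bar\pi_{y_k}$.

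If $\rk(y)=k$, then $\bar\pi_y\in H_b\bar\pi_{y_k}H_a$, so the vanishing extends to $y$. Finally, every $y<y_k$ has $\rk(y)<k$. So when $k=\varepsilon(T,S)$ we may replace $\bar\pi_{y_k}$ by $\pi_{y_k}$.
\end{proof}

If the middle factor lies in $I_\ell$, we can stop $\ell$ steps before the end of the string and keep a middle factor in $I_\ell$.

\begin{lemma}\label{lem:level}
Let $\ell\geq0$, let $k=\varepsilon(T,S)>\ell$, and put $(T'',S'')=e^{k-\ell}(T,S)$. For every $g\in I_\ell$ there are finitely many $g_j',g_j''\in H$, depending only on $g,a,b,k$ and $\ell$, such that
\[
 \xi_T\,g\,\xi_S=\sum_jg_j'\;\xi_{T''}\,\tau^\ell\,\xi_{S''}\;g_j'' .
\]
Moreover, $\xi_T\tau^\ell\xi_S$ equals $\xi_{T''}\tau^\ell\xi_{S''}$ if $\varphi(T,S)=0$, and equals $0$ otherwise.
\end{lemma}

\begin{proof}
We have $\ell<k\leq\min(a,n-b)$. Let $\rk'$ be the function $\rk$ for the group $\mathfrak S_{n-\ell}$, with $a-\ell$ in place of $a$, and put $y_t'=y(a-\ell,b,t)$. Then $\rk(v\theta_\ell)=\rk'(v)+\ell$ for $v\in\mathfrak S_{n-\ell}$. By \eqref{eq:slide}, $I_\ell=\sum_tH_b\,\bar\pi_{y'_t}\tau^\ell H_a$. The first assertion therefore follows from
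\begin{equation}\label{eq:level}
 \xi_T\,\bar\pi_{y_t'}\tau^\ell\,\xi_S=\delta_{t,k-\ell}\;\pi_{y_t'}\,\xi_{T''}\tau^\ell\xi_{S''}.
\end{equation}
So does the second. Indeed, $y'_t$ is the identity for $t=\max(0,a-\ell-b)$, and this number equals $k-\ell$ exactly when $k=a-b$, that is, when $\varphi(T,S)=0$. We prove \eqref{eq:level} in three cases.

\medskip\noindent\textbf{Case 1.} $t<k-\ell$. Only elements $\bar\pi_z$ with $z\leq y'_t\theta_\ell$ occur in $\bar\pi_{y'_t}\tau^\ell$. They have $\rk(z)<k$, so Lemma~\ref{lem:pair} gives zero.

\medskip\noindent\textbf{Case 2.} $t>k-\ell$. For a simple reflection $s$, we have $z\leq v*s$ if and only if $\min(z,zs)\leq v$. Iterating, each $z\in W$ determines an element $z^\flat$ such that $z\leq v*\theta_\ell$ if and only if $z^\flat\leq v$. Thus $\pi_v\tau^\ell=\sum_{z^\flat\leq v}\bar\pi_z$ for all $v\in W$, and M\"obius inversion gives $\bar\pi_v\tau^\ell=\sum_{z^\flat=v}\bar\pi_z$.

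Suppose that $\rk(z)=k$. The longest element of $W_bzW_a$ sends $j$ to $n+1-j$ for $j\leq k$, so it equals $v\theta_\ell$ with $\rk'(v)=k-\ell$. Then $z^\flat\leq v$, and hence $z^\flat\neq y'_t$. Again Lemma~\ref{lem:pair} gives zero.

\medskip\noindent\textbf{Case 3.} $t=k-\ell$. Put $\alpha=a-k$ and $\beta=b+k$, so that $|S''|=\alpha+\ell$ and $|T''|=\beta-\ell$. Let $G=\xi_{T'}\xi_{S'}$, where $(T',S')=e^k(T,S)$. Then $G$ commutes with $\pi_w$ for every permutation $w$ of $(\alpha,\beta]$.

The permutation $\theta_\ell$ carries $1,\dots,\ell$ to the end of the list. Doing this in three stages gives a length additive factorization
\[
 \theta_\ell=u_2\,y''\,u_1,\qquad y''=y(\alpha+\ell,\beta-\ell,\ell),
\]
in which $u_1$ permutes $[1,\alpha+\ell]$ and $u_2$ permutes $(\beta-\ell,n]$. By Lemma~\ref{lem:pair},
\[
 \xi_{T''}\tau^\ell\xi_{S''}=\pi_{u_2}\pi_{y''}G\,\pi_{u_1}.
\]
The element $y_t'$ permutes $(\alpha,\beta-\ell]$, so it commutes with $u_2$. The product $y'_ty''$ agrees with $y_k$ outside $(\alpha,a]$. Hence $y_t'y''=y_kv$ for a permutation $v$ of $(\alpha,a]$, and both products are length additive. By the argument of Case 1, we may replace $\bar\pi_{y'_t}$ by $\pi_{y'_t}$ on the left of \eqref{eq:level}. Since $u_2\in W_b$ and $v,u_1\in W_a$, Lemma~\ref{lem:pair} gives
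\[
 \xi_T\,\pi_{y'_t}\tau^\ell\,\xi_S=\pi_{u_2}\,\xi_T\pi_{y_k}\xi_S\,\pi_v\pi_{u_1}
 =\pi_{u_2}\pi_{y_k}\pi_v\,G\,\pi_{u_1}=\pi_{y'_t}\,\pi_{u_2}\pi_{y''}G\,\pi_{u_1}.
\]
This is \eqref{eq:level}.
\end{proof}

\subsection{Long products}

\begin{lemma}\label{lem:sync}
Let $\Xi=\xi_{S_1}g_1\xi_{S_2}\cdots g_{L-1}\xi_{S_L}$, where $g_j=\pi_{v_j}\tau^{\ell_j}$ and $\varepsilon(S_j,S_{j+1})\leq\ell_j$ for all $j$. Then $\Xi(\pi_{w_0})\neq0$. If $\sum_j\ell_j>n(2n+1)$, then $\Xi(\pi_u)\in\{0,\Xi(\pi_{w_0})\}$ for every $u\in W$.
\end{lemma}

\begin{proof}
We apply the factors $\xi_S$, $\tau$ and $\pi_i$ one at a time, from right to left, and follow the rank function.

Start from $w_0$. We claim that just before $\xi_{S_j}$ is applied, the rank function satisfies
\begin{equation}\label{eq:bound}
 r(i,m)\leq\max\bigl(\sigma_{S_j}(m),\ i+m-n\bigr)\qquad\text{for all }i,m.
\end{equation}
This is clear for $j=L$. Assume it for $j$. Taking $i=|S_j|$ shows that $\xi_{S_j}$ gives a nonzero result, and by \eqref{eq:rank-xi} the result still satisfies \eqref{eq:bound}. By \eqref{eq:rank-tau}, after $\tau^{\ell_{j-1}}$ we have
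\[
 r(i,m)\leq\max\bigl(0,\ \sigma_{S_j}(m)-\ell_{j-1},\ i+m-n\bigr).
\]
The factors $\pi_i$ only lower $r$, and $\sigma_{S_j}-\ell_{j-1}\leq\sigma_{S_{j-1}}$ by hypothesis. This proves the claim, and hence $\Xi(\pi_{w_0})\neq0$.

Now suppose that $\Xi(\pi_u)$ is nonzero and differs from $\Xi(\pi_{w_0})$. At each stage, let $r$ and $\tilde r$ be the rank functions obtained from $u$ and from $w_0$. Then $r\geq\tilde r$. Call a cell $(i,m)$ \emph{active} at that stage if $r(i,m)>\tilde r(i,m)$. Some cell is active at the end.

Each of \eqref{eq:rank-pi}, \eqref{eq:rank-tau} and \eqref{eq:rank-xi} writes a new value as a maximum of old values plus constants, with the extra term $0$ in \eqref{eq:rank-tau}. Suppose that a cell is active after a step, and choose a term that attains the maximum for $r$. This term is not the extra term $0$, and it comes from a cell that was active before the step. Thus we can follow an active cell $(i,m)$ backwards through all the steps.

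Let $\rho\in[0,n]$ be the value of $r$ on this cell. Going backwards, it changes as follows.
\begin{itemize}
\item At a step $\pi_{i'}$, the index $m$ is unchanged and $\rho$ weakly increases.
\item At a step $\tau$, the index $m$ is unchanged and $\rho$ increases by $1$.
\item At a step $\xi_{S_j}$, the number $\Delta_j=\rho-\sigma_{S_j}(m)$ is unchanged.
\end{itemize}
Between $\xi_{S_j}$ and $\xi_{S_{j+1}}$ the value $\rho$ increases by at least $\ell_j$, while $\sigma_{S_{j+1}}\leq\sigma_{S_j}+\ell_j$. Hence $\Delta_1\leq\Delta_2\leq\dots\leq\Delta_L$.

Just after the step $\xi_{S_j}$, both $r$ and $\tilde r$ equal $\sigma_{S_j}$ in row $|S_j|$. If $i\leq|S_j|$ at this step, then $\Delta_j\leq0$, and $m$ weakly increases going backwards. If $i>|S_j|$, then $\Delta_j>\tilde r(i,m)-\sigma_{S_j}(m)\geq0$, and $m$ weakly decreases going backwards.

Since the $\Delta_j$ increase, $m$ first weakly increases and then weakly decreases. So it changes at most $2n$ times. While $m$ is constant, $\rho$ weakly increases, so at most $n$ steps $\tau$ occur. Therefore $\sum_j\ell_j\leq n(2n+1)$.
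\end{proof}

\section{The Invariance Theorem}\label{sec:invariance}

Fix integers $1\leq\ell<n$, $N\geq2$ and $D\geq0$. From now on, $e_i$ and $f_i$ denote operators of $\asl_N$, with $i\in\ZZ/N\ZZ$. Highest weights of $\asl_N$ are taken modulo the null root. Put $\ell_0=\ell$, and $\ell_i=0$ for $i\neq0$.

\subsection{Matrices}\label{sec:matrices}

Let $\cM$ be the set of tuples $\bfb=(S_1,\dots,S_N)$ of subsets of $[n]$ with $\sum_j|S_j|=D$. We regard $\bfb$ as a $0$--$1$ matrix with $n$ rows and $N$ columns, and call $(|S_1|,\dots,|S_N|)$ its \emph{type}. Let $e_i$ and $f_i$ act by $e$ and $f$ on the pair $(S_i,S_{i+1})$, where $S_0=S_N$.

Reading the rows in the order $1,\dots,n$ identifies $\cM$ with a disjoint union of tensor products $B^{k_1,1}\otimes\dots\otimes B^{k_n,1}$ of single column Kirillov--Reshetikhin crystals of $\asl_N$. We use the following known result; see \cite{Nao}.

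\begin{enumerate}[label=(C\arabic*),start=3]
\item\label{C3} Every component of $B(\ell\Lambda_0)\otimes\cM$ is isomorphic to some $B(\Lambda)$ of level $\ell$, and the subset $\hw_{\ell\Lambda_0}\otimes\cM$ is excellent.
\end{enumerate}

For $\ell=1$ this is the Demazure crystal structure on tensor products of perfect crystals \cite{Shi02,FSS,ST}. The general case follows by tensoring on the left with $\hw_{(\ell-1)\Lambda_0}$ and applying \ref{C2}.

\begin{definition}
Let $c(\bfb)\in\bigsqcup_\Lambda B(\Lambda)$ be the image of $\hw_{\ell\Lambda_0}\otimes\bfb$ under the isomorphism in \ref{C3}. Put $\cC=c(\cM)$. The weight of $c(\bfb)$ determines the type of $\bfb$, and we let $\cC_p$ be the set of $c\in\cC$ of type $p$.

For $c\in\cC$, let $B_w(\Lambda)$ be the smallest Demazure crystal containing $c$, and let $\hat c$ be its extremal vertex of weight $w\Lambda$. By \ref{C3}, $\hat c\in\cC$. If $\hat c$ has type $\hat p$, put
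\[
 \mu(c)=\omega_{\hat p_1}+\dots+\omega_{\hat p_N}.
\]
Let $d(c)$ be the number of $0$-arrows on a directed path from $\hw_\Lambda$ to $\hat c$, minus the corresponding number for $c$.
\end{definition}

We have $d(c)\geq0$, because the Demazure module is generated from its extremal vector by raising operators. The tensor product rule gives
\begin{equation}\label{eq:eps}
 \varepsilon_i(c(\bfb))=\max\bigl(0,\varepsilon_i(\bfb)-\ell_i\bigr).
\end{equation}
When this number is positive, $e_ic(\bfb)=c(e_i\bfb)$ and $\varphi_i(c(\bfb))=\varphi_i(\bfb)$.

For $\bfg=(g_0,\dots,g_{N-1})\in H^N$ and $\bfb\in\cM$, define
\[
 F_{\bfg,\bfb}=g_0\,\xi_{S_1}\,g_1\,\xi_{S_2}\cdots g_{N-1}\,\xi_{S_N}\colon H\to H,\qquad m_\bfg(\bfb)=\tr F_{\bfg,\bfb}.
\]
Call $\bfg$ \emph{positive} if each $g_i$ is one of the $\pi_w$. In that case $F_{\bfg,\bfb}$ is a partial map of $W$, and $m_\bfg(\bfb)$ is its number of fixed points.

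The \emph{rotation} is given by $\varrho\bfb=(S_2,\dots,S_N,S_1)$ and $\varrho\bfg=(g_1,\dots,g_{N-1},g_0)$. Clearly $e_0=\varrho^{-1}e_{N-1}\varrho$ and $m_\bfg(\bfb)=m_{\varrho\bfg}(\varrho\bfb)$.

\subsection{Loops}

Let $\bfB=\bigsqcup_{p=0}^nB(\omega_p)$, a $\gl_n$-crystal. We label its vertices by subsets of $[n]$, so that $S$ has weight $w_0\one_S$. With this labeling, the lowest weight elements of $\bfB^{\otimes N}\otimes B(\nu)$ are the elements
\[
 S_1\otimes\dots\otimes S_N\otimes(\text{lowest element of }B(\nu))
\]
for which $\nu+\one_{S_j}+\dots+\one_{S_N}$ is dominant for every $j$. We call $S_1,\dots,S_N$ the \emph{strips} of the corresponding component. The last result that we quote is the double crystal structure on $0$--$1$ matrices \cite{vL}.

\begin{enumerate}[label=(C\arabic*),start=4]
\item\label{C4} The operators $e$ and $f$ on $\bfB\otimes\bfB$ commute with the $\gl_n$-crystal operators. Thus each of them either kills a component or maps it isomorphically onto another component.
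\end{enumerate}

Fix $\eta\in X^+$ with $|\eta|=-D$, and let $C=B(\eta)$. An \emph{embedding} of a connected crystal is an isomorphism onto a component.

\begin{definition}
A \emph{loop} is a pair $\zeta=(\nu,\iota)$, where $\nu\in X^+$ and
\[
 \iota\colon B(\nu)\longrightarrow\bfB^{\otimes N}\otimes B(\nu)\otimes C
\]
is an embedding of $\gl_n$-crystals. We call $\nu$ its \emph{base}. The set of loops is denoted by $\cL$.
\end{definition}

The image of $\iota$ lies in $Z\otimes C$ for a unique component $Z\cong B(\nu')$ of $\bfB^{\otimes N}\otimes B(\nu)$. The strips $S_1,\dots,S_N$ of $Z$ are called the strips of $\zeta$. Their sizes $p_j$ form the type of $\zeta$, and they add up to $D$.

Define $\Pi_\zeta\colon K_{\nu'}\to K_\nu$ by $\ch Y\mapsto\ch\iota^{-1}(Y\otimes C)$ for Demazure crystals $Y\subseteq Z$. By Lemma~\ref{lem:right}, this map is $H$-linear and sends every key polynomial to a key polynomial. Using \eqref{eq:block}, define $F_{\bfg,\zeta}\colon K_\nu\to K_\nu$ and $m_\bfg(\zeta)$ by
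\begin{equation}\label{eq:F-loop}
 F_{\bfg,\zeta}\bigl(z(x^\nu)\bigr)=\Pi_\zeta\Bigl(\bigl(g_0\xi_{S_1}\cdots g_{N-1}\xi_{S_N}(z)\bigr)(x^{\nu'})\Bigr)\quad(z\in H),\qquad m_\bfg(\zeta)=\tr F_{\bfg,\zeta}.
\end{equation}

Suppose that $\bfg$ is positive, and put $A=g_0x^{\omega_{p_1}}g_1\cdots g_{N-1}x^{\omega_{p_N}}$. Each $B(\omega_p)\otimes B(\nu)$ is multiplicity free. So \eqref{eq:block} computes the intersection of $\hw_{\omega_p}\otimes Y$ with each of its components. It follows that
\begin{equation}\label{eq:F-crystal}
 F_{\bfg,\zeta}(\ch Y)=\ch\iota^{-1}\bigl(A(Y)\otimes C\bigr)
\end{equation}
for every Demazure crystal $Y\subseteq B(\nu)$.

We now define crystal operators on $\cL$. For $1\leq i<N$, the loops $e_i\zeta$ and $f_i\zeta$ are obtained by composing $\iota$ with $e$ or $f$ on the factors $i$ and $i+1$. This is possible by \ref{C4}. It applies $e$ or $f$ to the strips $(S_i,S_{i+1})$, and changes neither the base nor $\Pi_\zeta$.

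To define the rotation, factor $\iota$ uniquely as $(1\otimes\iota')\circ\iota_1$, with embeddings
\[
 \iota_1\colon B(\nu)\to\bfB\otimes B(\tilde\nu),\qquad
 \iota'\colon B(\tilde\nu)\to\bfB^{\otimes(N-1)}\otimes B(\nu)\otimes C .
\]
Put $\varrho\zeta=\bigl(\tilde\nu,(1\otimes\iota_1\otimes1)\circ\iota'\bigr)$. Every loop also has a unique factorization of this second form, so $\varrho$ is a bijection. Set $e_0=\varrho^{-1}e_{N-1}\varrho$ and $f_0=\varrho^{-1}f_{N-1}\varrho$.

\begin{lemma}\label{lem:rotation}
Let $\zeta\in\cL$.
\begin{enumerate}[(a)]
\item We have $m_\bfg(\zeta)=m_{\varrho\bfg}(\varrho\zeta)$ for all $\bfg\in H^N$.
\item When defined, $e_0$ lowers one entry of the base by $1$, and $f_0$ raises one entry by $1$. If $\varepsilon_0(\zeta)\geq1$, then the entry raised by $f_0$ is not the first.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By multilinearity we may assume that $\bfg$ is positive. Write $A=A_1A'$ with $A_1=g_0x^{\omega_{p_1}}$. Put $F_1(Y)=\iota_1^{-1}(A_1(Y))$ and $F'(Y)=\iota'^{-1}(A'(Y)\otimes C)$. By \eqref{eq:F-crystal} and Lemma~\ref{lem:right}, we have $F_{\bfg,\zeta}=F_1F'$ and $F_{\varrho\bfg,\varrho\zeta}=F'F_1$. These have the same trace.

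(b) If $S$ is the last strip of $\varrho\zeta$, then $\nu=\tilde\nu+\one_S$. The operators $e_{N-1}$ and $f_{N-1}$ keep $\tilde\nu$ and remove or add one element of $S$. The added element is an unmatched opening bracket. If $\varepsilon_0(\zeta)\geq1$, it is preceded by an unmatched closing bracket, so it is not $1$.
\end{proof}

A loop can be iterated. Put $\iota^{(1)}=\iota$ and
\begin{equation}\label{eq:iterate}
 \iota^{(K+1)}=(1\otimes\iota^{(K)}\otimes1)\circ\iota=(1\otimes\iota\otimes1)\circ\iota^{(K)} .
\end{equation}
Then $\zeta^K=(\nu,\iota^{(K)})$ is a loop with $KN$ and $C^{\otimes K}$ in place of $N$ and $C$. Let $\bfg^K$ be the sequence $\bfg$ repeated $K$ times. For positive $\bfg$, Lemma~\ref{lem:right} and \eqref{eq:F-crystal} give
\begin{equation}\label{eq:power}
 (F_{\bfg,\zeta})^K=F_{\bfg^K,\zeta^K}.
\end{equation}

\begin{lemma}\label{lem:limit}
There is a map $\zeta\mapsto\bfb(\zeta)$ from $\cL$ to $\cM$ that preserves types and commutes with all $e_i$ and $f_i$, including the cases in which they give $0$. Moreover, the strips $S_1,\dots,S_{KN}$ of $\zeta^K$ satisfy $\varepsilon(S_j,S_{j+1})=\varepsilon_{j\bmod N}(\zeta)$.
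\end{lemma}

\begin{proof}
For $1\leq j\leq k\leq KN$, project the image of $\iota^{(K)}$ to the tensor factors $j,\dots,k$. The image is connected, so its projection lies in a single component $Z_{j,k}$ of $\bfB^{\otimes(k-j+1)}$. By \eqref{eq:iterate}, this component does not depend on $K$, and $Z_{j+N,k+N}=Z_{j,k}$. We use this periodicity to define $Z_{j,k}$ for all integers $j\leq k$.

Let $T_k^{(j)}$ be the last factor of the highest weight element of $Z_{j,k}$. An initial segment of a highest weight element is again of highest weight. So this element is $T_j^{(j)}\otimes\dots\otimes T_k^{(j)}$.

Deleting the first factor of the highest weight element of $Z_{j-1,k}$ gives an element of $Z_{j,k}$. Hence $T_k^{(j-1)}$ is obtained from $T_k^{(j)}$ by lowering operators of $\gl_n$. As $\bfB$ is finite, $T_k^{(j)}$ stabilizes to a subset $T_k$ when $j\to-\infty$. We have
\begin{equation}\label{eq:window}
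 T_{k+N}=T_k,\qquad T_j\otimes\dots\otimes T_k\in Z_{j,k}.
\end{equation}
Put $\bfb(\zeta)=(T_1,\dots,T_N)$. It has the same type as $\zeta$. For large $K$, it consists of the last $N$ factors of the highest weight element of $Z_{1,KN}$.

Let $1\leq i<N$. By \ref{C4}, both $e_i\zeta$ and $e_i\bfb(\zeta)$ are nonzero exactly when $e_i$ does not kill $Z_{1,N}$. In that case, passing to $e_i\zeta$ applies the isomorphism $e_i^{\otimes K}$ to $Z_{1,KN}$. Hence $\bfb(e_i\zeta)=e_i\bfb(\zeta)$, and likewise for $f_i$.

The iterates of $\zeta$ and of $\varrho\zeta$ are the two alternating composites of $\iota_1$ and $\iota'$. So $Z_{j,k}(\varrho\zeta)=Z_{j+1,k+1}(\zeta)$ and $\bfb(\varrho\zeta)=\varrho\bfb(\zeta)$. This settles the case $i=0$.

Finally, $S_j\otimes S_{j+1}\in Z_{j,j+1}$. By \ref{C4} and \eqref{eq:window}, $\varepsilon(S_j,S_{j+1})=\varepsilon(T_j,T_{j+1})=\varepsilon_{j\bmod N}(\zeta)$.
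\end{proof}

For a loop we put $c(\zeta)=c(\bfb(\zeta))$. By Lemma~\ref{lem:limit}, formula \eqref{eq:eps} and the sentence following it also hold for loops.

\subsection{Proof of invariance}

\begin{theorem}[Invariance Theorem]\label{thm:invariance}
Let $\bfg\in H^N$ with $g_0\in I_\ell$. For $\zeta\in\cL\sqcup\cM$, the number $m_\bfg(\zeta)$ depends only on $c=c(\zeta)$. We denote it by $m_\bfg(c)$.

If $\bfg=(\tau^\ell,1,\dots,1)$, then $m_\bfg(c)=1$ when $c$ is extremal, and $m_\bfg(c)=0$ otherwise.
\end{theorem}

\begin{proof}
We prove both statements, for all $\bfg$ at once, by induction on the distance from $c$ to the highest weight element of its crystal.

Suppose that $c$ is a highest weight element. By multilinearity, it suffices to show that $m_\bfg(\zeta)=1$ for positive $\bfg$. By \eqref{eq:eps}, $\varepsilon_i(\zeta)\leq\ell_i$ for all $i$. Since $\ell\geq1$, Lemma~\ref{lem:sync} applies to the $K$-th power of $F=F_{\bfg,\zeta}$ for all large $K$. For a matrix this is immediate. For a loop, use \eqref{eq:F-loop}, \eqref{eq:power} and Lemma~\ref{lem:limit}.

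It follows that the image of the partial map $F^K$ is a single basis element for all large $K$. These images decrease with $K$, so this element does not depend on $K$. It is therefore the unique fixed point of $F$.

Now suppose that $t=\varepsilon_i(c)>0$ for some $i$. Then $\varepsilon_i(\zeta)=t+\ell_i$, and the type of $\zeta$ is determined by $c$. Apply Lemma~\ref{lem:level}, with $\ell_i$ in place of $\ell$, to the factor $\xi_{S_i}g_i\xi_{S_{i+1}}$ of $F_{\bfg,\zeta}$. If $i=0$, we first rotate, using Lemma~\ref{lem:rotation}(a), apply the lemma to the last two strips, and rotate back. An element of $H$ that appears at the right end can be moved to the left end under the trace, because $\Pi_\zeta$ is $H$-linear. We obtain
\[
 m_\bfg(\zeta)=\sum_jm_{\bfg^{(j)}}(e_i^t\zeta).
\]
Here $\bfg^{(j)}$ is obtained from $\bfg$ by replacing $g_i$ with $\tau^{\ell_i}$, multiplying $g_{i-1}$ on the right by $g'_j$, and multiplying $g_{i+1}$ on the left by $g_j''$.

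The sequences $\bfg^{(j)}$ depend only on $\bfg$, $i$ and $c$. Their entries of index $0$ lie in $I_\ell$, because $I_\ell$ is a two-sided ideal. Since $c(e_i^t\zeta)=e_i^tc$, the first statement follows by induction.

For $\bfg=(\tau^\ell,1,\dots,1)$ we use the last assertion of Lemma~\ref{lem:level}. If $\varphi_i(c)>0$, then $m_\bfg(c)=0$, and $c$ is not extremal because it is interior to an $i$-string. If $\varphi_i(c)=0$, then $m_\bfg(c)=m_\bfg(e_i^tc)$. In this case $e_i^tc$ is the reflection of $c$, so it is extremal if and only if $c$ is.
\end{proof}

Every $c\in\cC$ comes from a matrix. Hence $m_\bfg(c)$ does not depend on $\eta$, and it is nonnegative when $\bfg$ is positive.

\section{Positivity}\label{sec:positivity}

We keep the notation of Section~\ref{sec:invariance}. It remains to count the loops over each vertex of $\cC$.

\subsection{Counting loops}

Let $\cL^-$ be the set of loops whose base satisfies $\nu_1\leq0$. For $c\in\cC$, put
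\[
 \Gamma(c)=\sum_{\substack{\zeta=(\nu,\iota)\in\cL^-\\ c(\zeta)=c}}q^{-|\nu|}\ \in\ \NN[[q]].
\]

\begin{lemma}\label{lem:count}
We have $\Gamma(c)=q^{d(c)}\,\Gamma(\hat c)$ for every $c\in\cC$.
\end{lemma}

\begin{proof}
Let $Y$ be the smallest Demazure crystal containing $c$. It is also the smallest one containing $\hat c$. Choose a path in $Y$ that goes up from $c$ to the highest weight element and then down to $\hat c$.

Let $c(\zeta)=c$. By \ref{C3}, the component of $\hw_{\ell\Lambda_0}\otimes\bfb(\zeta)$ meets $\hw_{\ell\Lambda_0}\otimes\cM$ in a Demazure crystal. This Demazure crystal contains $c$, and hence contains $Y$. So the path lifts to $\hw_{\ell\Lambda_0}\otimes\cM$. By Lemma~\ref{lem:limit}, it then lifts to a path in $\cL$ that starts at $\zeta$. The same argument applies to the reversed path and a loop over $\hat c$. We obtain a bijection between the loops over $c$ and the loops over $\hat c$.

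By the tensor product rule, every $0$-arrow $\zeta'\to f_0\zeta'$ in a lifted path has $\varepsilon_0(\zeta')\geq\ell\geq1$. By Lemma~\ref{lem:rotation}(b), the first entry of the base is constant along the path. Thus the bijection preserves $\cL^-$. The path uses $f_0$ exactly $d(c)$ more times than $e_0$, so the bijection increases $|\nu|$ by $d(c)$.
\end{proof}

\subsection{Proof of positivity}

All three theorems of the introduction will follow from the next formula.

\begin{theorem}\label{thm:main}
Let $1\leq\ell<n$ and $N\geq2$. Let $A=g_0x^{\omega_{p_1}}g_1x^{\omega_{p_2}}\cdots g_{N-1}x^{\omega_{p_N}}$, where $\bfg$ is positive and $g_0\in I_\ell$. Then
\[
 \Tr(A)=\sum_{c\in\cC_p}m_\bfg(c)\,q^{d(c)}\,\bfN^{\ell+1}_{\mu(c)} .
\]
\end{theorem}

\begin{proof}
Put $D=\sum_jp_j$. It suffices to compare the two sides under $f\mapsto\langle s_\eta Ef\rangle$ for every $\eta\in X^+$. Both give zero unless $|\eta|=-D$, so we assume this and take $C=B(\eta)$.

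For a Demazure crystal $Y\subseteq B(\nu)$ we have $s_\eta A(\ch Y)=\ch(A(Y)\otimes C)$. The set $A(Y)\otimes C$ is excellent. The part of its character that lies in $K_\nu$ comes from the components isomorphic to $B(\nu)$, that is, from the loops of type $p$ with base $\nu$. By \eqref{eq:F-crystal}, $\tr(s_\eta A\mid K_\nu)$ is the sum of $m_\bfg(\zeta)$ over these loops. Lemma~\ref{lem:trace}, Theorem~\ref{thm:invariance} and Lemma~\ref{lem:count} now give
\begin{equation}\label{eq:final}
 \langle s_\eta E\Tr(A)\rangle=\sum_{c\in\cC_p}m_\bfg(c)\,\Gamma(c)=\sum_{c\in\cC_p}m_\bfg(c)\,q^{d(c)}\,\Gamma(\hat c).
\end{equation}

Fix $c$, and let $\hat p$ be the type of $\hat c$. Apply \eqref{eq:final} to the type $\hat p$ and the sequence $(\tau^\ell,1,\dots,1)$. The operator is then $\tau^\ell x^{\mu(c)}$, and $\Tr(\tau^\ell x^{\mu(c)})=\bfN^{\ell+1}_{\mu(c)}$ by Lemmas~\ref{lem:ideal} and~\ref{lem:trace}.

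Each affine Weyl group orbit of positive level contains exactly one dominant weight. So an extremal vertex of $\bigsqcup_\Lambda B(\Lambda)$ is determined by its weight, and $\hat c$ is the only extremal vertex in $\cC_{\hat p}$. The second part of Theorem~\ref{thm:invariance} yields
\[
 \Gamma(\hat c)=\langle s_\eta E\,\bfN^{\ell+1}_{\mu(c)}\rangle .
\]
Substituting this into \eqref{eq:final} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:B} and~\ref{thm:C}]
Put $\ell=h-1$. Multiplication by $x^{\omega_n}$ commutes with $H$ and with $\Tr$, and it permutes the basis $\bfN^h$. So in Theorem~\ref{thm:C} we may assume that every monomial is a product of monomials $x^{\omega_p}$. After inserting factors $x^{\omega_0}=1$ if necessary, $\tau^{\ell}A$ has the form required in Theorem~\ref{thm:main}. Since $m_\bfg(c)\geq0$ and $d(c)\geq0$, Theorem~\ref{thm:C} follows.

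For Theorem~\ref{thm:B}, take $\bfg=(\pi_\Psi,1,\dots,1)$. By Lemma~\ref{lem:ideal} we have $\pi_\Psi\in I_\ell$, and by Lemma~\ref{lem:trace} we have $\Tr(\pi_\Psi x^\lambda)=\bfM^\Psi_\lambda$.
\end{proof}

The example in Section~\ref{sec:example} shows that the coefficients need not increase when $\Psi$ shrinks. For weights off the walls they do.

\begin{corollary}
Let $h\geq2$, let $\Psi'\subseteq\Psi\subseteq\Phi^{\geq h}$ be root ideals, and let $\lambda_1>\dots>\lambda_n$. Then $0\leq m_\Psi(c)\leq m_{\Psi'}(c)\leq1$ for all $c\in\cC_p$. In particular, $\bfM^{\Psi'}_\lambda-\bfM^\Psi_\lambda$ is $\bfN^h$-positive.
\end{corollary}

\begin{proof}
Let $(S_1,\dots,S_N)$ represent $c$, and put $\Xi=\xi_{S_1}\cdots\xi_{S_N}$. We may assume that $\Xi\neq0$. By \eqref{eq:rank-xi}, each $\xi_S$ acts on the rows of the rank function separately and resets row $|S|$ to $\sigma_S$. Every size $1,\dots,n-1$ occurs among the $S_j$, so the partial map $\Xi$ takes a single value $\pi_v$.

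Thus $m_\Psi(c)$ is $1$ if $\Xi(\pi_\Psi\pi_v)\neq0$, and is $0$ otherwise. The domain of $\Xi$ is an upper set, and the word for $\pi_\Psi$ is a subword of the word for $\pi_{\Psi'}$. The inequalities follow.
\end{proof}

We can now prove the main theorem.

\begin{proof}[Proof of Theorem~\ref{thm:A}]
First let $h\geq2$. If $\Psi\subseteq\Phi^{\geq h}$, then positivity follows from Theorem~\ref{thm:B}. For the converse take $\lambda=(2n-2,\dots,2,0)$, so that $\lambda-\alpha$ is dominant for every $\alpha\in\Phi^+$. Then
\[
 \bfM^\Psi_\lambda\equiv\bfN^h_\lambda+q\sum_{\alpha\in\Phi^{\geq h}}\bfN^h_{\lambda-\alpha}-q\sum_{\alpha\in\Psi}\bfN^h_{\lambda-\alpha}\pmod{q^2}.
\]
A root in $\Psi\setminus\Phi^{\geq h}$ therefore produces a negative coefficient.

Now let $h=1$, so that $\Psi$ is an arbitrary root ideal. Cut $[n]$ into intervals $J_1,\dots,J_t$ at the simple roots that belong to $\Psi$. Then $\Psi$ is the union of root ideals $\Psi_k$ on the intervals $J_k$, none of which contains a simple root, and of the set $\Psi_0$ of all roots joining different intervals.

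The product $Q=\prod_{(i,j)\in\Psi_0}(1-qx_j/x_i)$ is symmetric in the variables of each interval. Let $\lambda^k$ be the restriction of $\lambda$ to $J_k$. Symmetrizing within the intervals first, we find
\begin{equation}\label{eq:blocks}
 \bfM^\Psi_\lambda=\pi_{w_0}\Bigl(Q\prod_k\bfM^{\Psi_k}_{\lambda^k}(x_{J_k})\Bigr).
\end{equation}
By the case $h=2$ and \eqref{eq:atomic}, each $\bfM^{\Psi_k}_{\lambda^k}$ is an $\NN[q]$-combination of polynomials $P_{\mu^k}$; this is trivial if $|J_k|=1$. By triangularity \cite[Section 2.4]{LPP}, only weights $\mu^k\leq\lambda^k$ occur. The entries of such a $\mu^k$ lie between the smallest and the largest entry of $\lambda^k$. Hence the concatenation $\mu=(\mu^1,\dots,\mu^t)$ is dominant.

By the definition of the Hall--Littlewood polynomials, $\bfM^{\Phi^+}_\mu=v_\mu(q)P_\mu$, where $v_\mu(q)$ is the Poincar\'e polynomial of the stabilizer of $\mu$. The identity \eqref{eq:blocks}, with the same intervals, also holds for $\Phi^+$ and $\mu$. It gives
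\[
 \pi_{w_0}\Bigl(Q\prod_kP_{\mu^k}(x_{J_k})\Bigr)=\frac{v_\mu(q)}{\prod_kv_{\mu^k}(q)}\,P_\mu .
\]
The quotient is a product of $q$-multinomial coefficients, so it lies in $\NN[q]$. Therefore $\bfM^\Psi_\lambda$ is $\bfN^1$-positive.
\end{proof}

\end{document}
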